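\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Dec}{\mathrm{Dec}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vcd}{vcd}

\title[Steinberg modules of even unimodular lattices]{Steinberg modules and top-degree cohomology for the K3 lattice and other even unimodular lattices}
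\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be the even unimodular lattice of signature $(r+k,r)$, where $k\in\{8,16,24\}$. We show that the Steinberg module of its orthogonal group is spanned by apartments in which at most one of the $r$ hyperbolic planes fails to be unimodular. The exceptional plane can be avoided only for $k=8$. It follows that for $r\geq 2$ the group $\mathrm{O}(L)$ has no rational cohomology in its virtual cohomological dimension. This carries the top-degree vanishing theorem for Chevalley groups over to non-split groups of unbounded rank, among them the isometry group of the K3 lattice.
\end{abstract}

\maketitle

\section{Introduction}

Church, Farb and Putman \cite{CFP14} predicted that $\mathrm{SL}_n(\Z)$ has no rational cohomology in the $n-1$ degrees ending at its virtual cohomological dimension. The preprint \cite{Den26} gives a proof, and \cite{Sp26} treats $\mathrm{Sp}_{2n}(\Z)$. Br\"uck, Santos Rego and Sroka \cite{BSS24} raised the same problem for all Chevalley groups over Euclidean number rings. In the top degree it is settled, by their work together with that of Lee and Szczarba \cite{LS76} and of Gentili \cite{Gen26}. The key fact is that integral apartments span the Steinberg module. This is due to Ash and Rudolph \cite{AR79} for $\mathrm{SL}_n$, to Gunnells \cite{Gun00} for $\mathrm{Sp}_{2n}$, to T\'oth \cite{Tot05} for all types but $G_2$, $F_4$, $E_8$, and to Gentili \cite{Gen26} for these three.

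All of these groups are split. There are also non-split semisimple group schemes over $\Z$, the basic examples being the special orthogonal groups of even unimodular lattices. Let $L$ be such a lattice, of signature $(r+k,r)$ with $r,k>0$. Then $8$ divides $k$, the $\Q$-rank is $r$, and the anisotropic kernel is the group of a definite form in $k$ variables. We write $\Gamma(L)$ for the intersection of $\mathrm{O}(L)$ with the identity component of $\mathrm{O}(L\otimes\R)$. Its virtual cohomological dimension is $r(r+k-1)$.

\begin{question}\label{q:main}
Is the Steinberg module of $L\otimes \Q$ spanned by integral apartments? Does the rational cohomology of $\Gamma(L)$ vanish in the top degree?
\end{question}

We answer the first question for every $k$, and the second for $k\leq 24$.

\begin{theorem}\label{thm:vanishing}
Let $L$ be even unimodular of signature $(r+k,r)$, with $r\geq1$ and $k\in\{8,16,24\}$. Then
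\[
H^{\vcd(\Gamma(L))}(\Gamma(L);\Q)=0
\]
if and only if $r\geq 2$ or $k=8$. For $r\geq 3$ the coinvariants of the Steinberg module vanish integrally: $H_0(\Gamma(L);\St)=0$.
\end{theorem}

By transfer, the rational vanishing passes to every group between $\Gamma(L)$ and $\mathrm{O}(L)$. For $(r,k)=(3,16)$ the lattice $L$ is, up to sign, the intersection form of a K3 surface, and we obtain $H^{54}(\mathrm{O}(L);\Q)=0$.

An apartment is given by $r$ mutually orthogonal rational hyperbolic planes. The $j$-th plane is spanned by two primitive isotropic vectors $e_j,f_j\in L$ with $(e_j,f_j)>0$, and it is \emph{unimodular} if $(e_j,f_j)=1$. The apartment is \emph{integral} if all of its planes are unimodular. Theorem~\ref{thm:vanishing} comes from the following generation theorem.

\begin{theorem}\label{thm:generation}
Let $L$ be even unimodular of signature $(r+k,r)$ with $r,k>0$.
\begin{enumerate}[label=(\alph*)]
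\item Integral apartment classes span the Steinberg module if and only if $k=8$.
\item If $k\in\{16,24\}$, the Steinberg module is spanned by the classes of apartments with at least $r-1$ unimodular planes.
\end{enumerate}
\end{theorem}

The obstruction in (a) is a class number: there are two definite even unimodular lattices of rank $16$, and twenty-four of rank $24$. For $\mathrm{SL}_n$ over a number ring, a class number greater than one obstructs both integral generation and top-degree vanishing, in every rank \cite{CFP19}. Here it obstructs the former in every rank, but the latter only in rank one.

As in the Euclidean algorithms of \cite{Maa79,AR79,Gun00}, we reduce a cycle by working in the link of one of its vertices. We measure isotropic lines by their pairing with a fixed vector and remove a largest one. The direct way to do so needs every lattice in the genus of the anisotropic kernel to have covering radius less than $\sqrt2$, which is false for $k\geq16$. Two observations get around this. First, one can split off a single unimodular plane in such a way that the rest of the cycle is filled in by the Solomon--Tits theorem, with no estimates. This reduces the problem to $r=2$ for every $k$. Second, for $r=2$ it is enough to have one suitable lattice in the genus. For $k=24$ this is the Leech lattice, whose covering radius was found by Conway, Parker and Sloane \cite{CPS82}.

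The step at a single line is Proposition~\ref{prop:local}, proved in Section~\ref{sec:local}. Theorem~\ref{thm:generation} is deduced from it in Section~\ref{sec:global}, and Theorem~\ref{thm:vanishing} in Section~\ref{sec:vanishing}.

Our results fall short of a full answer in two ways. They concern the top degree only, so they say nothing about $H_i(\Gamma(L);\St)$ for $i>0$. They also leave the second part of Question~\ref{q:main} open for $k\geq32$ and $r\geq 2$; see Remark~\ref{rem:32}.

\section{Background}

\subsection{Even unimodular lattices}\label{sec:lattices}
We write $(x,y)$ for the bilinear form and put $q(x)=(x,x)/2$. A \emph{root} is a lattice vector $\beta$ with $q(\beta)=1$, and $s_\beta(x)=x-(x,\beta)\beta$ is its reflection. A \emph{unimodular pair} consists of isotropic lattice vectors $e,f$ with $(e,f)=1$. They span an orthogonal direct summand, whose isometry class is denoted by $U$. In an even unimodular lattice every primitive isotropic vector $e$ belongs to such a pair: choose $x$ with $(e,x)=1$ and take $f=x-q(x)e$.

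We use the following classical facts.

\begin{enumerate}[label=\textbf{(L\arabic*)}, ref=(L\arabic*)]
\item\label{L:class} An indefinite even unimodular lattice is determined up to isometry by its signature \cite[Chapter~V]{Ser73}.
\item\label{L:meyer} (Meyer) An indefinite rational quadratic space of dimension at least $5$ is isotropic \cite[Chapter~IV]{Ser73}. Hence a space of signature $(s+d,s)$ with $d\geq3$ has Witt index $s$.
\item\label{L:nikulin} If $M$ is even unimodular of signature $(k+1,1)$ with $k>0$, then $\mathrm{O}(M)$ is transitive on the primitive vectors of any given positive norm. This is the rank one case of Nikulin's uniqueness theorem for primitive embeddings \cite[Theorem~1.14.4]{Nik79}.
\item\label{L:cover} The lattice $E_8=D_8\cup(D_8+(\tfrac12,\dots,\tfrac12))$ has covering radius $1$. Every point at distance $1$ from it is equivalent to $(1,0,\dots,0)$ under translations and automorphisms of $E_8$ \cite[Chapter~4, \S8.1]{CS99}. The Leech lattice has no roots and has covering radius $\sqrt2$ \cite{CPS82}.
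\end{enumerate}

Let $M$ be even unimodular of signature $(k+1,1)$. The \emph{type} of a primitive isotropic vector $e\in M$, or of the line it spans, is the isometry class of the definite even unimodular lattice $(M\cap e^\perp)/\Z e$. The two members of a unimodular pair have the same type, namely that of their orthogonal complement.

\begin{lemma}\label{lem:type}
Let $\Lambda$ be a positive definite even unimodular lattice of rank $k>0$, and let $x\in M$ be primitive with $q(x)>0$. Then $(x,e)=1$ for some primitive isotropic $e\in M$ of type $\Lambda$.
\end{lemma}

\begin{proof}
By \ref{L:class} we have $M=(\Z e\oplus\Z f)\perp\Lambda$ for some unimodular pair $e,f$. By \ref{L:nikulin} we may assume that $x=f+q(x)e$.
\end{proof}

\subsection{Tits buildings and Steinberg modules}
Let $V$ be a nondegenerate rational quadratic space of Witt index $r$. Let $\Delta(V)$ be the complex of flags of nonzero totally isotropic subspaces, with each simplex oriented by inclusion. If $\dim V>2r$, as will always be the case, this is the Tits building of $\mathrm{SO}(V)$. We work with augmented chains and set
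\[
\St(V)\coloneqq\tilde H_{r-1}(\Delta(V);\Z).
\]
Thus $\St(V)$ is the group of top-dimensional cycles. It equals $\Z$ for $r=0$, and for $r=1$ it consists of the formal sums of isotropic lines whose coefficients add up to zero. We often denote a line by a vector spanning it.

\begin{theorem}[Solomon--Tits; see {\cite[Chapter~4]{AB08}}]\label{thm:ST}
The reduced homology of $\Delta(V)$ vanishes outside degree $r-1$.
\end{theorem}

Let $\ell$ be an isotropic line and $z\in\St(V)$. Keep the chambers of $z$ that begin with $\ell$, and divide their remaining members by $\ell$. The result is a cycle, the \emph{residue}
\[
\res_\ell z\in\St(\ell^\perp/\ell).
\]
A cycle is determined by its residues. We write $\supp z$ for the finite set of lines $\ell$ with $\res_\ell z\neq0$. The next lemma is a standard consequence of the structure of $\St(V)$ as a module over a parabolic subgroup (cf.\ \cite{Ree91}), but a direct proof is short.

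\begin{lemma}\label{lem:zero}
Let $F\in V$ be a nonzero isotropic vector.
\begin{enumerate}[label=(\alph*)]
\item The subspaces contained in $F^\perp$ span a contractible subcomplex of $\Delta(V)$.
\item If $z\in\St(V)$ and every line of $\supp z$ lies in $F^\perp$, then $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusions $W\subseteq W+\Q F\supseteq\Q F$ give (a).

For (b), suppose that a chamber $W_1\subset\dots\subset W_r$ of $z$ has $W_j\not\subseteq F^\perp$. Choose the chamber and the index so that $j$ is minimal. Then $j\geq2$ and $W_{j-1}=W_j\cap F^\perp$. As $z$ is a cycle, it contains a second chamber that differs from this one only in position $j-1$. The member of that chamber in position $j-1$ is not contained in $F^\perp$, against the choice of $j$. So $z$ is a cycle in the subcomplex of (a). That complex is contractible and has no simplices of dimension $r$, whence $z=0$.
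\end{proof}

Let $Y\subseteq\ell^\perp$ be a subspace that does not contain $\ell$. For a flag $C=(W_1,\dots,W_s)$ of totally isotropic subspaces of $Y$, where $s\geq0$, put $W_0=0$ and
\[
\ell*C\coloneqq\sum_{j=0}^s(-1)^j\,(W_1,\dots,W_j,\,W_j+\ell,\dots,W_s+\ell).
\]
This is a subdivided cone, and $\partial(\ell*C)=C-\ell*\partial C$. In particular $\partial(\ell*x)=x$ for a cycle $x$.

Now let $e,f$ be isotropic with $(e,f)\neq0$, and let $V'$ be the orthogonal complement of the plane they span. For $x\in\St(V')$ we define
\[
[e,f]\,x\coloneqq e*x-f*x\in\St(V).
\]
This depends only on $x$ and on the two lines. Identifying $V'$ with $e^\perp/e$ and with $f^\perp/f$, we read off
\begin{equation}\label{eq:res}
\begin{gathered}
\res_e([e,f]\,x)=x,\qquad \res_f([e,f]\,x)=-x,\\
\res_\ell([e,f]\,x)=-[e,f]\res_\ell x\quad\text{for }\ell\subseteq V'.
\end{gathered}
\end{equation}
All other residues are zero. The \emph{apartment classes} are the iterated products $[e_1,f_1]\cdots[e_r,f_r]$, applied to $1\in\Z$. For $r=1$ the class $[e,f]$ is the difference of two lines, and we put $[e,f]=0$ if the lines coincide.

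\begin{definition}
Let $L$ be an indefinite even unimodular lattice and write $\St(L)=\St(L\otimes\Q)$. We denote by $\Dec(L)\subseteq\St(L)$ the subgroup spanned by the classes $[e,f]\,x$, where $e,f$ is a unimodular pair in $L$ and $x$ is an arbitrary element of the Steinberg module of its orthogonal complement.
\end{definition}

\subsection{Arithmetic groups}
The symmetric space of $\mathrm{O}(r+k,r)$ has dimension $r(r+k)$. The group $\Gamma(L)$ lies in a connected Lie group, so it preserves the orientation. The duality theorem of Borel and Serre therefore takes the following form.

\begin{theorem}[Borel--Serre \cite{BS73}]\label{thm:BS}
Let $L$ be even unimodular of signature $(r+k,r)$ with $r,k>0$. Then $\Gamma(L)$ has virtual cohomological dimension $\nu=r(r+k)-r$, and for all $i$
\[
H^{\nu-i}(\Gamma(L);\Q)\cong H_i(\Gamma(L);\St(L)\otimes\Q).
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:generation}}

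\subsection{The local statement}\label{sec:local}
Throughout this section $L$ is even unimodular of signature $(r+k,r)$ with $r,k>0$, and $V=L\otimes\Q$. Fix a primitive isotropic vector $F\in L$. The \emph{size} of an isotropic line is the integer $|(F,w)|$, where $w$ is a primitive vector of $L$ on that line.

Let $v\in L$ be primitive and isotropic with $N\coloneqq(F,v)>0$. Complete it to a unimodular pair $v,u$, and let $M$ be the orthogonal complement of this pair in $L$. Then $M$ is even unimodular of signature $(r-1+k,r-1)$, and we identify $M\otimes\Q$ with $v^\perp/v$. Since $F$ is isotropic, there is a vector $\theta\in M\otimes\Q$ with
\begin{equation}\label{eq:F}
F=N\bigl(u+\theta-q(\theta)v\bigr).
\end{equation}
For $m,w\in M$ put
\[
u_m\coloneqq u+m-q(m)v,\qquad \sigma_m(w)\coloneqq w-(w,m)v .
\]
Then $v,u_m$ is again a unimodular pair, and $\sigma_m$ is an isometry from $M$ onto its orthogonal complement. Expanding \eqref{eq:F} gives
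\begin{equation}\label{eq:sizes}
(F,u_m)=-N\,q(\theta-m),\qquad (F,\sigma_m(w))=N\,(\theta-m,w).
\end{equation}

\begin{definition}
An element $x\in\St(M)$ is \emph{liftable} if there is a class $z\in\Dec(L)$ such that $\res_vz=x$ and all lines of $\supp z$ other than $v$ have size less than $N$.
\end{definition}

The liftable elements form a subgroup. The statement below involves only the link of the vertex $v$ in the building.

\begin{proposition}\label{prop:local}
Every element of $\St(M)$ is liftable in each of the following cases:
\begin{enumerate}[label=\textbf{(\Roman*)}, ref=(\Roman*)]
\item\label{case:I} $r\geq2$ and $\St(M)=\Dec(M)$;
\item\label{case:II} $r=2$ and $k\in\{8,16,24\}$.
\end{enumerate}
\end{proposition}

We have two ways to construct lifts. In the first, the unimodular plane contains $v$.

\begin{lemma}\label{lem:lift1}
Let $x\in\St(M)$. Suppose that some $\eta\in\theta+M$ satisfies $|q(\eta)|<1$, and $|(\eta,w)|<1$ for every primitive $w\in M$ that spans a line of $\supp x$. Then $x$ is liftable.
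\end{lemma}

\begin{proof}
Put $m=\theta-\eta$ and $z=[v,u_m]\,\sigma_m(x)$. By \eqref{eq:res} we have $\res_vz=x$, and the other lines of $\supp z$ are among $u_m$ and the $\sigma_m(w)$. These have size less than $N$ by \eqref{eq:sizes}.
\end{proof}

In the second, the unimodular plane is orthogonal to $v$. Here no condition on $\theta$ is needed.

\begin{lemma}\label{lem:lift2}
Let $r\geq2$. Then every element of $\Dec(M)$ is liftable.
\end{lemma}

\begin{proof}
Consider a generator $x=[e,f]\,y$, where $e,f$ is a unimodular pair in $M$. Adding $v$ to a vector raises its pairing with $F$ by $N$. So we can choose $\tilde e\in e+\Z v$ and $\tilde f\in f+\Z v$ for which $a=(F,\tilde e)$ and $b=(F,\tilde f)$ satisfy
\[
0\leq a<N,\qquad -N<b\leq0 .
\]
The vectors $\tilde e,\tilde f$ form a unimodular pair in $L$. Their orthogonal complement $V'\subseteq V$ contains $v$ and has signature $(r-1+k,r-1)$. The orthogonal projection of $F$ to $V'$ is $F'=F-b\tilde e-a\tilde f$, and
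\[
(F',v)=N,\qquad q(F')=-ab\geq0 .
\]

Let $H=V'\cap F^\perp$, which is the orthogonal complement of $F'$ in $V'$. Let $\Delta'$ be the subcomplex of $\Delta(V')$ spanned by the subspaces of $H$. We claim that
\begin{equation}\label{eq:fill}
\tilde H_{r-3}(\Delta';\Z)=0 .
\end{equation}
If $q(F')=0$, then $\Delta'$ is contractible by Lemma~\ref{lem:zero}(a). If $q(F')>0$, then $H$ is nondegenerate of signature $(r-2+k,r-1)$. Since $k-1\geq3$, its Witt index is $r-1$ by \ref{L:meyer}, and \eqref{eq:fill} follows from Theorem~\ref{thm:ST}. This is why we gave $a$ and $b$ opposite signs: if $q(F')$ were negative, the Witt index of $H$ would be $r-2$.

Put $Y=H\cap v^\perp$. As $v\notin H$, the quotient map is an isometry from $Y$ onto $(V'\cap v^\perp)/v$, which is the orthogonal complement of $e$ and $f$ in $v^\perp/v$. Let $\tilde y\in\St(Y)$ correspond to $y$. It is an $(r-3)$-cycle of $\Delta'$, so by \eqref{eq:fill} there is an $(r-2)$-chain $c$ of $\Delta'$ with $\partial c=\tilde y$. Then
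\[
z'\coloneqq v*\tilde y-c
\]
belongs to $\St(V')$. We have $\res_vz'=y$, and every other line of $\supp z'$ lies in $H$ and so has size $0$.

Finally let $z=-[\tilde e,\tilde f]\,z'\in\Dec(L)$. By \eqref{eq:res} its residue at $v$ is $x$, and the other lines in its support have size $a$, $|b|$ or $0$.
\end{proof}

For case \ref{case:II} we single out one type of isotropic line in each dimension. Let $\Lambda^{(8)}=E_8$, let $\Lambda^{(16)}=E_8\perp E_8$, and let $\Lambda^{(24)}$ be the Leech lattice. The following lemma can be extracted from the descriptions of the corresponding hyperbolic reflection groups by Vinberg \cite{Vin75} and Conway \cite{Con83}. We prove it by Conway's covering radius argument.

\begin{lemma}\label{lem:connected}
Let $r=1$ and $k\in\{8,16,24\}$. If the primitive isotropic vectors $v,F\in L$ both have type $\Lambda^{(k)}$, then $[v,F]\in\Dec(L)$.
\end{lemma}

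\begin{proof}
We use induction on $N=|(F,v)|$. If $N=0$, the two lines coincide because the Witt index is $1$. Otherwise we change the sign of $v$ if necessary and use the notation above, with $M\cong\Lambda^{(k)}$.

Choose $m\in M$ closest to $\theta$ and put $\eta=\theta-m$. By \ref{L:cover} we have $0\leq q(\eta)\leq1$. Suppose that $q(\eta)<1$. Then $u_m$ has type $\Lambda^{(k)}$ and size less than $N$ by \eqref{eq:sizes}, so $[v,F]=[v,u_m]+[u_m,F]$ lies in $\Dec(L)$ by induction.

It remains to exclude $q(\eta)=1$. For $k=8$ this cannot occur, as $q(\eta)\leq\frac12$. In the other cases, \eqref{eq:sizes} shows that the root $\beta=u_m+v$ is orthogonal to $F$. For $k=24$ this is impossible, since the type of $F$ has no roots.

For $k=16$, both components of $\eta$ are at distance $1$ from $E_8$. By \ref{L:cover} we may choose $m$ and the coordinates so that both are equal to $(1,0,\dots,0)$. For each root $\lambda$ of $D_8\perp D_8$ the number $(\lambda,\eta)$ is an integer, and
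\[
\tilde\lambda\coloneqq\sigma_m(\lambda)-(\lambda,\eta)\,v
\]
is a root of $L$ orthogonal to $F$. The map $\lambda\mapsto\tilde\lambda$ preserves inner products, and $(\tilde\lambda,\beta)=-(\lambda,\eta)$. So the root system of $(L\cap F^\perp)/\Z F$ contains two orthogonal copies of $D_8$, neither of which is orthogonal to $\beta$. It is therefore irreducible of rank $16$. This contradicts the assumption that $F$ has type $E_8\perp E_8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Case \ref{case:I} is Lemma~\ref{lem:lift2}.

In case \ref{case:II} the lattice $M$ has signature $(k+1,1)$. For isotropic lines of $M$ write $e\sim f$ if $[e,f]$ is liftable. This is an equivalence relation, and we have to show that it has only one class. By Lemma~\ref{lem:lift2}, the members of a unimodular pair are equivalent. Together with Lemma~\ref{lem:connected}, applied to $M$, this shows that all lines of type $\Lambda^{(k)}$ are equivalent.

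If $\theta\in M$, then Lemma~\ref{lem:lift1} with $\eta=0$ shows that every element is liftable. Assume that $\theta\notin M$, and let $e\in M$ be primitive and isotropic. We will show that $e$ is equivalent to a line of type $\Lambda^{(k)}$.

First we arrange that $(\theta,e)\notin\Z$. Complete $e$ to a unimodular pair $e,f$ with orthogonal complement $\Lambda$ in $M$. Each vector $f+\lambda-q(\lambda)e$ with $\lambda\in\Lambda$ forms a unimodular pair with $e$, and is thus equivalent to $e$. These vectors and $e$ together span $M$. As $M$ is unimodular and $\theta\notin M$, one of them has non-integral pairing with $\theta$. We replace $e$ by that vector.

Since $e$ is primitive, there is a vector $\eta\in\theta+M$ with
\[
0<|(\eta,e)|\leq\tfrac12 .
\]
Adding $te$ to $\eta$, where $t\in\Z$, preserves $(\eta,e)$ and changes $q(\eta)$ by $t(\eta,e)$. So we may also assume that $0<q(\eta)<1$.

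Write $\eta=\rho\,x$, with $x\in M$ primitive and $\rho$ a positive rational number. Then $q(x)>0$. Moreover $(x,e)$ is a nonzero integer, so $\rho\leq\frac12$. Lemma~\ref{lem:type} provides a primitive isotropic vector $e'$ of type $\Lambda^{(k)}$ with $(x,e')=1$, that is, with $(\eta,e')=\rho$. Now Lemma~\ref{lem:lift1} applies to $[e,e']$, and $e\sim e'$.
\end{proof}

\subsection{The global statement}\label{sec:global}
We now apply Proposition~\ref{prop:local} at all the lines in the support of a cycle.

\begin{proposition}\label{prop:global}
Fix a positive multiple $k$ of $8$, and let $L_r$ be the even unimodular lattice of signature $(r+k,r)$.
\begin{enumerate}[label=(\alph*)]
\item If $r\geq2$ and $\St(L_{r-1})=\Dec(L_{r-1})$, then $\St(L_r)=\Dec(L_r)$.
\item We have $\St(L_r)=\Dec(L_r)$ if $k=8$ and $r\geq1$, and also if $k\in\{16,24\}$ and $r\geq2$.
\end{enumerate}
\end{proposition}

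\begin{proof}
Assume either the hypothesis of (a), or that $r=2$ and $k\leq24$. Fix a primitive isotropic vector $F\in L_r$. By \ref{L:class}, Proposition~\ref{prop:local} applies to every isotropic line of positive size.

Let $z\in\St(L_r)$ be nonzero, and let $N$ be the largest size of a line in $\supp z$. By Lemma~\ref{lem:zero}(b) we have $N>0$. For each line $\ell\in\supp z$ of size $N$, choose a class $z_\ell\in\Dec(L_r)$ with $\res_\ell z_\ell=\res_\ell z$ whose other lines have size less than $N$. All lines in the support of $z-\sum_\ell z_\ell$ then have size less than $N$. By induction on $N$ we obtain $z\in\Dec(L_r)$.

This proves (a) and the case $r=2$ of (b), and hence (b) for all $r\geq2$. If $r=1$ and $k=8$, then every isotropic line has type $E_8$, and Lemma~\ref{lem:connected} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
The orthogonal complement of a unimodular pair is again even unimodular, with the same $k$. So we can use Proposition~\ref{prop:global}(b) repeatedly. It splits off $r$ unimodular planes if $k=8$, and $r-1$ of them if $k\in\{16,24\}$. In the latter case what remains is a class in Witt index one, which is a sum of classes $[e,f]$. This proves (b) and one direction of (a).

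For the other direction we adapt the class group obstruction of \cite{CFP19}. Let $k\geq16$, and write $L$ as the orthogonal sum of unimodular planes spanned by $e_j,f_j$, for $1\leq j\leq r-1$, and a lattice $M_1$ of signature $(k+1,1)$. By \eqref{eq:res}, the map
\[
R=\res_{e_{r-1}}\circ\dots\circ\res_{e_1}\colon\St(L)\longrightarrow\St(M_1)
\]
sends $[e_1,f_1]\cdots[e_{r-1},f_{r-1}]\,x$ to $x$, so it is surjective. The same formulas show that every residue of an integral apartment class is zero or, up to sign, an integral apartment class. Thus $R$ maps integral apartment classes into $\Dec(M_1)$.

Let $\tau$ be the homomorphism from $\St(M_1)$ to the free abelian group on the set of types that replaces each line by its type. It vanishes on $\Dec(M_1)$. It is not zero, because there are at least two positive definite even unimodular lattices of rank $k$, and each of them occurs as a type by \ref{L:class}. Hence $\tau\circ R$ is a nonzero homomorphism that kills all integral apartment classes.
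\end{proof}

\section{Proof of Theorem~\ref{thm:vanishing}}\label{sec:vanishing}

A class containing two unimodular planes dies in the coinvariants. The reason is the three-term relation for modular symbols, as in the case of $\mathrm{SL}_n$ \cite{LS76}.

\begin{lemma}\label{lem:two}
Let $e_1,f_1$ and $e_2,f_2$ be mutually orthogonal unimodular pairs in $L$. Let $V''\subseteq L\otimes\Q$ be their orthogonal complement and let $x\in\St(V'')$. Then $[e_1,f_1][e_2,f_2]\,x$ is zero in $H_0(\Gamma(L);\St(L))$.
\end{lemma}

\begin{proof}
Put $e_3=e_1+e_2$ and $f_3=f_1-f_2$, and consider
\[
A=[e_1,f_1][e_2,f_2]\,x,\quad B=[e_1,f_3][e_3,f_2]\,x,\quad C=[e_3,f_1][e_2,f_3]\,x .
\]
We show that $A=B+C$ by comparing residues, using induction on the Witt index of $V''$. At a line $\ell\subseteq V''$ the required identity is the same relation for $\res_\ell x$. By \eqref{eq:res}, the remaining residues are obtained by applying the entries of the following table to $x$.
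\[
\begin{array}{c|c|c|c}
\text{line} & A & B & C\\ \hline
e_1 & [e_2,f_2] & [e_3,f_2] & 0\\
e_2 & -[e_1,f_1] & 0 & -[e_3,f_1]\\
e_3 & 0 & -[e_1,f_3] & [e_2,f_3]\\
f_1 & -[e_2,f_2] & 0 & -[e_2,f_3]\\
f_2 & [e_1,f_1] & [e_1,f_3] & 0\\
f_3 & 0 & -[e_3,f_2] & [e_3,f_1]
\end{array}
\]
Modulo any one of $e_1,e_2,e_3$ the other two span the same line, and likewise for $f_1,f_2,f_3$. So in every row the first entry is the sum of the other two.

The maps sending $(e_1,f_1,e_2,f_2)$ to $(e_1,f_3,e_3,f_2)$ and to $(e_3,f_1,e_2,-f_3)$, and fixing $V''$, are unipotent isometries of $L$. They therefore lie in $\Gamma(L)$, and they carry $A$ to $B$ and to $C$. In the coinvariants we get $A=2A$, that is, $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
By Theorem~\ref{thm:BS} it suffices to study $H_0(\Gamma(L);\St(L))$.

\smallskip
\noindent{\bfseries\boldmath Case $r\geq3$.}
Two applications of Proposition~\ref{prop:global}(b) show that the classes of Lemma~\ref{lem:two} span $\St(L)$. So the coinvariants are zero.

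\smallskip
\noindent{\bfseries\boldmath Case $r=2$.}
Let $e,f$ be a unimodular pair in $L$ with orthogonal complement $M$. For $x\in\St(M)$ let $\varphi(x)$ be the image of $[e,f]\,x$ in the coinvariants. By Proposition~\ref{prop:global}(b), it is enough to show that $2\varphi=0$.

By Lemma~\ref{lem:two}, the map $\varphi$ vanishes on $\Dec(M)$. Let $\beta\in M$ be a root. The isometry $s_{e+f}s_\beta$ is a product of two reflections in positive vectors, so it lies in $\Gamma(L)$. It exchanges the lines $e$ and $f$, which gives
\begin{equation}\label{eq:odd}
\varphi(s_\beta x)=-\varphi(x).
\end{equation}

Let $w\in M$ be primitive and isotropic. Complete it to a unimodular pair $w,w''$ and take $\beta=w+w''$, a root with $(w,\beta)=1$. By Lemma~\ref{lem:type} there is a primitive isotropic $w'\in M$ of type $\Lambda^{(k)}$ with $(w',\beta)=1$. We have $(w,s_\beta w)=(w',s_\beta w')=-1$, so $[w,s_\beta w]$ and $[w',s_\beta w']$ lie in $\Dec(M)$. Therefore $\varphi([w,w'])=\varphi([s_\beta w,s_\beta w'])$, and \eqref{eq:odd} yields $2\varphi([w,w'])=0$. By Lemma~\ref{lem:connected}, these classes $[w,w']$ together with $\Dec(M)$ span $\St(M)$. Hence $2\varphi=0$.

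\smallskip
\noindent{\bfseries\boldmath Case $r=1$.}
For $k=8$, the module $\St(L)$ is spanned by the classes $[e,f]$ of unimodular pairs. If $\beta$ is a root of the complement $E_8$, then $s_{e+f}s_\beta\in\Gamma(L)$ sends $[e,f]$ to its negative. So the rational coinvariants vanish. For $k\geq16$, the homomorphism $\tau$ from Section~\ref{sec:global} is nonzero, is invariant under $\Gamma(L)$, and takes values in a free abelian group. So the rational coinvariants do not vanish.
\end{proof}

\begin{remark}\label{rem:32}
Proposition~\ref{prop:global}(a) and Lemma~\ref{lem:two} hold for every $k$. Thus if $\St(L_{r_0})=\Dec(L_{r_0})$ for a single $r_0$, then $H_0(\Gamma(L_r);\St(L_r))=0$ for all $r>r_0$. For $k\geq32$ we do not know whether such an $r_0$ exists. Our way of starting the induction cannot be extended. A ball of radius $\sqrt2$ in $\R^k$ has volume $(2\pi)^{k/2}/(k/2)!$, which is less than $1$ for $k\geq32$, so no unimodular lattice of that rank has covering radius at most $\sqrt2$.
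\end{remark}

\begin{thebibliography}{CPS82}

\bibitem[AB08]{AB08} P.~Abramenko and K.~S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[AR79]{AR79} A.~Ash and L.~Rudolph, \emph{The modular symbol and continued fractions in higher dimensions}, Invent. Math. \textbf{55} (1979), 241--250.

\bibitem[BS73]{BS73} A.~Borel and J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973), 436--491.

\bibitem[BSS24]{BSS24} B.~Br\"uck, Y.~Santos Rego and R.~J. Sroka, \emph{On the top-dimensional cohomology of arithmetic Chevalley groups}, Proc. Amer. Math. Soc. \textbf{152} (2024); arXiv:2210.12784.

\bibitem[CFP14]{CFP14} T.~Church, B.~Farb and A.~Putman, \emph{A stability conjecture for the unstable cohomology of $\mathrm{SL}_n\Z$, mapping class groups, and $\mathrm{Aut}(F_n)$}, Contemp. Math. \textbf{620} (2014), 55--70.

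\bibitem[CFP19]{CFP19} T.~Church, B.~Farb and A.~Putman, \emph{Integrality in the Steinberg module and the top-dimensional cohomology of $\mathrm{SL}_n\mathcal{O}_K$}, Amer. J. Math. \textbf{141} (2019), 1375--1419.

\bibitem[Con83]{Con83} J.~H. Conway, \emph{The automorphism group of the $26$-dimensional even unimodular Lorentzian lattice}, J. Algebra \textbf{80} (1983), 159--163.

\bibitem[CPS82]{CPS82} J.~H. Conway, R.~A. Parker and N.~J.~A. Sloane, \emph{The covering radius of the Leech lattice}, Proc. Roy. Soc. London Ser. A \textbf{380} (1982), 261--290.

\bibitem[CS99]{CS99} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, third ed., Springer, 1999.

\bibitem[Den26]{Den26} T.~Deng, \emph{Vanishing near the virtual cohomological dimension of $\mathrm{SL}_n(\Z)$}, preprint, 2026, arXiv:2610.39960.

\bibitem[Gen26]{Gen26} M.~Gentili, \emph{Steinberg module and top-dimensional cohomology for arithmetic Chevalley groups}, preprint, 2026, arXiv:2611.08381.

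\bibitem[Gun00]{Gun00} P.~E. Gunnells, \emph{Symplectic modular symbols}, Duke Math. J. \textbf{102} (2000), 329--350.

\bibitem[LS76]{LS76} R.~Lee and R.~H. Szczarba, \emph{On the homology and cohomology of congruence subgroups}, Invent. Math. \textbf{33} (1976), 15--53.

\bibitem[Maa79]{Maa79} H.~Maazen, \emph{Homology stability for the general linear group}, thesis, Utrecht, 1979.

\bibitem[Nik79]{Nik79} V.~V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 111--177.

\bibitem[Ree91]{Ree91} M.~Reeder, \emph{The Steinberg module and the cohomology of arithmetic groups}, J. Algebra \textbf{141} (1991), 287--315.

\bibitem[Ser73]{Ser73} J.-P. Serre, \emph{A course in arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

\bibitem[Sp26]{Sp26} \emph{Vanishing near the virtual cohomological dimension of $\mathrm{Sp}_{2n}(\Z)$}, preprint, 2026, arXiv:2612.33425.

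\bibitem[T\'ot05]{Tot05} \'A.~T\'oth, \emph{On the Steinberg module of Chevalley groups}, Manuscripta Math. \textbf{116} (2005), 277--295.

\bibitem[Vin75]{Vin75} \`E.~B. Vinberg, \emph{Some arithmetical discrete groups in Loba\v{c}evski\u{\i} spaces}, Discrete subgroups of Lie groups and applications to moduli (Bombay, 1973), Oxford Univ. Press, 1975, 323--348.

\end{thebibliography}

\end{document}
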